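\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Universal lower tails of multiplicative chaos]{Universal lower tails of Gaussian multiplicative chaos and of its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

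\begin{document}

\begin{abstract}
For a log-correlated Gaussian field in any dimension, we find the exact logarithmic asymptotics of two lower tails. The first is that of the mass of the multiplicative chaos after a spatial average of the field is removed, up to and including criticality. The second is that of the derivative chaos, in the whole subcritical phase. Each rate is an explicit functional of the test function and the covariance, times a constant that depends only on the dimension and the chaos parameter. We compute the first constant for subcritical chaos in dimension one. Both results follow from a local formula for a free energy. The starting point is a continuum form of the exponential moment bound of Ma and Maillard for truncated branching random walk martingales.
\end{abstract}

\maketitle

\section{Main Results}

Let $X$ be a centered Gaussian field on an open subset $U$ of $\R^d$, or of a torus $(\R/L_0\Z)^d$, whose covariance kernel near the diagonal is
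\begin{equation}\label{eq:cov}
K(x,y)=\ln\frac1{|x-y|}+g(x,y).
\end{equation}
We make two assumptions. First, for some $s>d$, the function $g$ is locally in the Sobolev space $H^s$, and so is $K$ away from the diagonal. Then $g$ is continuous, and we write $g(x):=g(x,x)$. Second, $X$ is non-degenerate: for every compact $F\subset U$ there is $c_F>0$ such that
\begin{equation}\label{eq:nondeg}
\Var X(h)\ge c_F\|h\|_{H^{-d/2}}^2\quad\text{for all smooth $h$ supported in $F$.}
\end{equation}
Examples are the planar Dirichlet and massive free fields, and the free fields on the circle and the two-dimensional torus with an independent Gaussian constant added.

A \emph{weight} is a non-negative Riemann integrable function with compact support. Let $X^\delta$ be the convolution of $X$ with a smooth compactly supported probability density at scale $\delta$. For $0<\gamma<\sqrt{2d}$ and a weight $f$ on $U$, the multiplicative chaos and the derivative chaos are the limits in probability
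\begin{equation}\label{eq:def}
M^X_\gamma(f):=\lim_{\delta\to0}\int f\,e^{\gamma X^\delta-\frac{\gamma^2}{2}\Var X^\delta}\dif x,\qquad
D^X_\gamma(f):=\lim_{z\to\gamma}\frac{M^X_z(f)-M^X_\gamma(f)}{z-\gamma}.
\end{equation}
For $\gamma=\sqrt{2d}$, the critical chaos $M^X_\gamma$ is defined by inserting the factor $(\frac\pi2\ln\frac1\delta)^{1/2}$ in the first limit. See \cite{Ber17,Sha16,JSW19,Lac24,Jeg26} for these constructions. They are the continuum analogues of the limits of the additive and derivative martingales of a branching random walk. Set
\[
p:=2d/\gamma^2\in[1,\infty).
\]

The cheapest way to make $M^X_\gamma(f)$ small is to shift the whole field downwards. Our first theorem gives the cost once this possibility is removed.

\begin{theorem}[Lower tail of the chaos]\label{thm:M}
Let $0<\gamma\le\sqrt{2d}$. There is a constant $\mathsf a_{d,\gamma}\in(0,\infty)$ such that, for every field $X$ as above, every weight $\mu$ with $\int\mu=1$ and every continuous function $\psi$,
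\begin{equation}\label{eq:M}
\lim_{\eps\to0}\eps^{p}\ln\P\Big(e^{-\gamma X(\mu)}M^X_\gamma(\mu e^{\psi})\le\eps\Big)
=-\mathsf a_{d,\gamma}\exp\Big(\int\big(p\psi-d\,g-\ln\mu\big)\mu\dif x\Big).
\end{equation}
Conditionally on this event, the measure $\mu e^\psi M^X_\gamma/M^X_\gamma(\mu e^\psi)$ converges weakly in probability to $\mu\dif x$. For $d=1$ and $\gamma<\sqrt2$,
\begin{equation}\label{eq:a1}
\mathsf a_{1,\gamma}=\frac1{2\pi}\,\Gamma\Big(1-\frac{\gamma^2}2\Big)^{-2/\gamma^2}.
\end{equation}
\end{theorem}

The derivative chaos is signed, and no recentering is needed.

\begin{theorem}[Lower tail of the derivative chaos]\label{thm:D}
Let $0<\gamma<\sqrt{2d}$ and $q:=p/(p-1)$. There is a constant $\mathsf b_{d,\gamma}\in(0,\infty)$ such that, for every field $X$ as above and every weight $f$ with $\int f>0$,
\begin{equation}\label{eq:D}
\lim_{y\to\infty}y^{-p}\ln\P\big(D^X_\gamma(f)\le-y\big)=-\mathsf b_{d,\gamma}\,\big\|f e^{\gamma^2g/2}\big\|_{L^q}^{-p}.
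\end{equation}
\end{theorem}

Both events constrain the field on the whole support of the weight. Nevertheless, the rates depend on the covariance only through the values of $g$ on the diagonal.

\subsection{Background and related work}

Ma and Maillard \cite{MM25} showed that killing a branching random walk below a barrier turns the polynomial tails of its martingales into exponential ones. Following R\"osler \cite{Ros92}, they bound the logarithm of the moment generating function of the truncated additive martingale, started at $x$, by an expression
\begin{equation}\label{eq:MM}
\theta e^{-x}+C\theta^re^{-rx},\qquad r>1.
\end{equation}
They ask for precise asymptotics of such thin tails, and for the mechanism behind them. We do not treat the killed walk here. We take up these questions for multiplicative chaos, where the truncation comes from the event itself: points at which the field is very high cannot help to make $M^X_\gamma$ or $D^X_\gamma$ small.

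The two tails above are the two main estimates in the construction of the quantum Mabuchi theory by Lacoin, Rhodes and Vargas \cite{LRV22}. For the recentered chaos, they proved an upper bound with exponent $p$ and a logarithmic loss. Further bounds are in \cite{TW24}, and Barashkov, Oikarinen and Wong \cite{BOW24} proved upper and lower bounds on the torus. To our knowledge, the limit in \eqref{eq:M} was known to exist only in exactly solvable one-dimensional models \cite{FB08,Rem20,RZ20}.

For the derivative chaos, \cite{LRV22} contains a sub-Gaussian bound when $p>4$, and the conjecture that $-\ln\P(D^X_\gamma(f)\le-y)$ has order $y^p$ for all $p>1$. For the binary Gaussian branching random walk, this was studied by Bonnefont and Vargas \cite{BV23} and proved for all $p>1$ by Chen, Huang and Ma \cite{CHM25}. For the fields considered here, Theorem~\ref{thm:D} replaces the conjectured order of magnitude by an asymptotic equivalent.

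The upper tail of $M^X_\gamma(f)$ is polynomial, with a prefactor equal to a universal constant times a local integral \cite{RV19,Won20}. Theorem~\ref{thm:M} is the counterpart of that result for the lower tail. A similar entropy term $\int\mu\ln\mu$ appears in the expansion of the partition function of log-gases by Lebl\'e and Serfaty \cite{LS17}. Our Sobolev assumption is that of \cite{JSW19}.

\subsection{Proof ideas}

In both events the field is held flat down to a small scale $e^{-R}$, at a cost proportional to the number $e^{dR}$ of cubes of this size. We show that the corresponding free energy, divided by $e^{dR}$, converges to an integral $\int\ell(u(x))\dif x$, where $u$ is the weight. Scale invariance then determines the function $\ell$ up to one constant.

The first step is an a priori bound. In a continuous scale decomposition, Young's inequality replaces the independence of subtrees, and R\"osler's induction becomes a differential inequality in one space variable. This is in the spirit of majorants for the Polchinski equation \cite{BK87,BBD24}. We solve the inequality with functions of the form \eqref{eq:MM}, modified where the field is high. As in \cite{CHM25}, it matters that the bound is uniform in the initial height.

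The main difficulty is locality. The field has long-range correlations, and the available entropy allows it to take values as large as $e^{dR/2}$. For the upper bound, we condition on the scales larger than a well-chosen mesoscopic one. On most mesoscopic cubes, the coarse field is then either cheap to remove or so large that the cube brings no gain. For the lower bound, we glue optimal laws on different cubes. For $M^X_\gamma$ this is done by convexity. For $D^X_\gamma$, which is neither convex nor monotone in the field, we cut along well-chosen hypersurfaces and push the field down in the gaps. Both gluing arguments adapt cut-off and slicing techniques from $\Gamma$-convergence \cite{DM93}. Finally, different fields are compared through their Radon--Nikodym derivatives.

\subsection{Outlook and open problems}

Apart from \eqref{eq:a1}, we obtain the constants only as thermodynamic limits. It would be interesting to compute $\mathsf b_{1,\gamma}$, and to find the next terms in \eqref{eq:M} and \eqref{eq:D}, where the geometry of the support should appear. We also do not know how far the regularity of $g$ and $\mu$ can be relaxed. If $\mu$ is replaced by a singular measure, we expect the exponent itself to change.

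\subsection{Overview of paper}

Section~\ref{sec:red} states the local formula and derives both theorems from it. Section~\ref{sec:exp} contains the a priori bounds. The local formula is proved in Section~\ref{sec:loc}.

\section{Reduction to a Local Formula}\label{sec:red}

\subsection{Definitions and preliminaries}

\subsubsection*{Reference field.}
Let $\T=(\R/L_0\Z)^d$ with $L_0\ge3$. For a function $u$ on $\T$ and $N\ge1$, let $u^{[N]}:=u(\cdot/N)$, a function on $N\T$. Fix a smooth radial function $\varrho\ge0$, supported in the ball of radius $1/2$, with $\int\varrho^2=1$. Put $\varrho_t:=e^{dt/2}\varrho(e^t\cdot)$ and $b:=\|\varrho\|_1^2$, so that $\|\varrho_t\|_1^2=be^{-dt}$. Given a white noise $W$ on $\R_+\times\T$ with filtration $(\F_t)$, set
\[
Y_t(x):=\int_0^t\!\!\int_\T\varrho_s(x-y)\,W(\dif s,\dif y).
\]
This process is smooth in $x$ and is a standard Brownian motion in $t$. The limit $Y:=Y_\infty$ satisfies \eqref{eq:cov} with a smooth $g$, equal to a constant $g_*$ on the diagonal. Its covariance is the Fourier multiplier $\sigma(k)=\int_0^\infty e^{-dt}|\hat\varrho(e^{-t}k)|^2\dif t$. Since $\hat\varrho$ is a Schwartz function and $\hat\varrho(0)>0$,
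\begin{equation}\label{eq:symbol}
\sigma(k)\asymp(1+|k|)^{-d},\qquad|\nabla\sigma|\le C\sigma.
\end{equation}
In particular, the Cameron--Martin norm $\|\cdot\|_*$ of $Y$ is equivalent to the $H^{d/2}$ norm, uniformly in $L_0$.

\subsubsection*{Chaos of the reference field.}
Write $M=M_\gamma^Y$ and $D=D_\gamma^Y$. We use the following known facts \cite{Ber17,Sha16,DRSV14,Lac24}. The first limit in \eqref{eq:def} holds in probability for the weak topology of measures, and $M$ almost surely does not charge a given Lebesgue null set. If $p>1$, then $M$ is the almost sure weak limit of $e^{\gamma Y_t-\gamma^2t/2}\dif x$. If $p=1$, then almost surely these measures tend to $0$, $\max_\T(Y_t-\gamma t)\to-\infty$, and $M$ is the weak limit of $(\gamma t-Y_t)e^{\gamma Y_t-\gamma^2t/2}\dif x$.

If $p>1$, fix $r\in(1,p\wedge2)$. For every bounded $f$,
\begin{equation}\label{eq:Dconv}
D(f)=\lim_{t\to\infty}\int f\,(Y_t-\gamma t)e^{\gamma Y_t-\gamma^2t/2}\dif x,\qquad\E|D(f)|^r+\E|M(f)|^r\le C\int|f|^r,
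\end{equation}
with convergence almost surely and in $L^r$. Here is the argument, which follows \cite{Big92}. For complex $z$, let $m_t(z):=\int fe^{zY_t-z^2t/2}$. Cut $\T$ into cubes of side comparable to $e^{-j}$, and sort them into boundedly many classes in which cubes are at distance at least $e^{-j}$. Within a class, the contributions to $m_{j+1}(z)-m_j(z)$ are independent and centered given $\F_j$. The inequalities of von Bahr--Esseen and Jensen give
\[
\E|m_{j+1}(z)-m_j(z)|^r\le Ce^{-dj(r-1)}\,\E\big|e^{zY_{j+1}(0)-z^2(j+1)/2}\big|^r\int|f|^r.
\]
As $r<p$, this decays geometrically, uniformly in a small disc around $\gamma$. Cauchy's formula and martingale convergence give \eqref{eq:Dconv}.

By \eqref{eq:def}, $M(f)$ and $D(f)$ are measurable functions of the restriction of $Y$ to any neighborhood $V$ of the support of $f$. They can be evaluated at any field $Z$ whose law on $V$ is absolutely continuous with respect to that of $Y$. We denote the result by $M(f)[Z]$, and similarly for other functionals.

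\subsubsection*{Two Hamiltonians.}
We treat an additive case (A), with $p\ge1$, and a derivative case (D), with $p>1$. Put $\alpha:=d-\gamma^2/2$, which equals $d/q$ in case (D). For $R\in\R$, a weight $u$ and a continuous function $\phi$, define
\begin{align*}
\text{(A)}\quad H_R(u;\phi)&:=e^{dR}\Big(\gamma Y(u)+\int u\,\big(\gamma\phi+B-\tfrac{\gamma^2}2R\big)-M(ue^{\gamma\phi})\Big),&\beta&:=\gamma/2,\\
\text{(D)}\quad H_R(u;\phi)&:=-e^{\alpha R}\big(D(ue^{\gamma\phi})+M(u\phi e^{\gamma\phi})\big),&\beta&:=\gamma.
\end{align*}
Here $B$ is an arbitrary real constant. Set $\Psi_R(u;\phi):=\ln\E e^{H_R(u;\phi)}$. We omit $\phi$ when it is zero.

The variable $H_R(u;\phi)$ is linear in $u$ and depends only on the noise within distance $1/2$ of the support of $u$. For $\phi\in H^d$, it equals $H_R(u)[Y+\phi]$. Moreover $Y-Y_t=Y'(e^t\cdot)$, where $Y'$ is a reference field on $e^t\T$ independent of $\F_t$. Denoting by a prime the objects built from $Y'$, we get the \emph{branching property}
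\begin{equation}\label{eq:branch}
H_R(u;\phi)=H'_{R-t}\big(u^{[e^t]};\xi_t^{[e^t]}\big),\qquad\text{where }\xi_t:=\phi+Y_t-\beta t.
\end{equation}

For $a\ge0$, let
\[
\ell_{L,S}(a):=L^{-d}e^{-dS}\,\Psi_S(a\one_{[0,L]^d}),\qquad\ell(a):=\liminf_{L\to\infty}\,\liminf_{S\to\infty}\,\ell_{L,S}(a),\qquad\kappa:=\ell(1).
\]
The first quantity is the same on all tori of side at least $L+2$. Directly from the definitions,
\begin{equation}\label{eq:hom}
H_R(au;\phi)=\begin{cases}H_{R+(\ln a)/d}(u;\phi)+e^{dR}\,\frac{a\ln a}p\int u&\text{in case (A),}\\ H_{R+(\ln a)/\alpha}(u;\phi)&\text{in case (D).}\end{cases}
\end{equation}
Therefore
\[
\ell(a)=\kappa a+\tfrac1p\,a\ln a\ \text{ in case (A)},\qquad\ell(a)=\kappa a^q\ \text{ in case (D)}.
\]

\subsubsection*{Equivalent Gaussian laws.}
For an open set $V\subset\T$, let $\mathcal H$ be the completion of $C_c^\infty(V)$ for the squared norm $\Var Y(h)\asymp\|h\|^2_{H^{-d/2}}$. We call a Gaussian field on $V$ \emph{admissible} if its law is equivalent to that of $Y|_V$. By the Feldman--H\'ajek theorem \cite{Bog98}, this holds exactly when its mean is a bounded linear form on $\mathcal H$ and its covariance on $\mathcal H$ is an invertible operator $I+\mathsf T$ with $\mathsf T$ Hilbert--Schmidt.

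\subsection{Proof of Theorems~\ref{thm:M} and~\ref{thm:D}}

\begin{proposition}[Local formula]\label{prop:local}
We have $\kappa\in\R$ in case (A) and $\kappa\in(0,\infty)$ in case (D). For every admissible field $Z$ on $V$ and every weight $u$ on $V$,
\[
\lim_{R\to\infty}e^{-dR}\ln\E e^{H_R(u)[Z]}=\int\ell(u(x))\dif x.
\]
\end{proposition}

Both theorems are invariant under dilations and involve $X$ only near a compact set. So we may assume $U\subset\T$. Let $V$ be a neighborhood of the support of the weight, with compact closure in $U$. On $V\times V$, the covariances of $X$ and $Y$ differ by an element of $H^s(\T\times\T)\subset H^{d/2}\otimes H^{d/2}$, which is a Hilbert--Schmidt form on $\mathcal H$. Together with \eqref{eq:nondeg}, this shows that $X$ is admissible. The variances of the mollifications of $X$ and $Y$ differ by $\Delta+o(1)$, locally uniformly, where $\Delta(x):=g(x)-g_*$. Hence
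\begin{equation}\label{eq:transfer}
M^X_z(f)=M^Y_z(fe^{-z^2\Delta/2})[X],\qquad0<z\le\sqrt{2d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:M} assuming Proposition~\ref{prop:local}]
We use case (A) with $B=0$. Let $\phi$ be smooth, let $\mathcal N$ be an independent standard Gaussian variable, and set
\[
Z:=X+\phi-(X+\phi)(\mu)+\mathcal N,\qquad\widetilde M:=e^{-\gamma(X+\phi)(\mu)}M(\mu e^{\gamma\phi})[X].
\]
The form $\Var Z(h)=\Var X(h-\mu\int h)+(\int h)^2$ is a finite-rank perturbation of $\Var X(h)$ and is positive on $\mathcal H\setminus\{0\}$. So $Z$ is admissible. With $n=e^{dR}$, Proposition~\ref{prop:local} reads
\begin{equation}\label{eq:lapM}
\ln\E\exp\big(n(\gamma\mathcal N-e^{\gamma\mathcal N}\widetilde M)\big)=\frac np\ln n+\kappa'n+o(n),\qquad\kappa':=\kappa+\frac1p\int\mu\ln\mu.
\end{equation}
Put $J:=p^{-1}e^{-1-p(1+\kappa')}$ and take $n=pJ\eps^{-p}$. The event $\{-1/n\le\gamma\mathcal N+\ln\eps\le0\}$ has probability $e^{-o(n)}$. On its intersection with $\{\widetilde M\le\eps\}$, the exponent in \eqref{eq:lapM} is at least $-n\ln\eps-n-1$. It follows that
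\begin{equation}\label{eq:upM}
\ln\P(\widetilde M\le\eps)\le n\big(\tfrac1p\ln n+\kappa'+1+\ln\eps\big)+o(n)=-(J+o(1))\eps^{-p}.
\end{equation}

For the converse, let $\Upsilon:=J\widetilde M^{-p}$. Since $x-e^x\widetilde M\le-1-\ln\widetilde M$, equation \eqref{eq:lapM} with $n=pk$ gives
\[
\int_0^\infty ky^{k-1}\P(\Upsilon\ge y)\dif y=\E\Upsilon^k\ge(k/e)^ke^{o(k)}\qquad(k\to\infty).
\]
By \eqref{eq:upM}, $\P(\Upsilon\ge y)\le e^{-y+o(y)}$. For fixed $\delta>0$, the range $|y-k|>\delta k$ therefore contributes at most $(k/e)^ke^{-ck}$, with $c=c(\delta)>0$. Thus $\P(\Upsilon\ge(1-\delta)k)\ge(1+\delta)^{-k}e^{-k+o(k)}$. Letting $\delta\to0$, we get equality in \eqref{eq:upM}.

Now choose $\gamma\phi$ within $\delta$ of $\psi-\gamma^2\Delta/2$ on the support of $\mu$. By \eqref{eq:transfer}, the variable in \eqref{eq:M} is within a factor $e^{\delta}$ of $e^{\gamma\int\mu\phi}\widetilde M$. Letting $\delta\to0$ proves \eqref{eq:M}, with $\mathsf a_{d,\gamma}=p^{-1}e^{-1-p(1+\kappa)+dg_*}$.

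Next, let $\nu$ be the normalized measure in the statement. Let $h$ be continuous with $\int h\mu=0$, and let $\delta>0$. If the event in \eqref{eq:M} occurs and $\nu(h)\le-\delta$, then for small $t>0$ the same event occurs with $e^\psi(1+th)$ and $(1-t\delta)\eps$ in place of $e^\psi$ and $\eps$. This multiplies the rate by
\[
(1-t\delta)^{-p}\exp\Big(p\int\mu\ln(1+th)\Big)=1+pt\delta+O(t^2)>1.
\]
So the conditional probability of $\{\nu(h)\le-\delta\}$ tends to $0$. Applying this to $\pm h$ proves the convergence of $\nu$.

Finally, let $X$ have covariance $-\ln|e^{ix}-e^{iy}|$ on $\R/2\pi\Z$, and let $\mu=1/(2\pi)$. The Fyodorov--Bouchaud formula, proved by Remy \cite{Rem20}, states that
\[
\P\big(M^X_\gamma(\mu)\le\eps\big)=\exp\big(-(\Gamma(1-\gamma^2/2)\,\eps)^{-p}\big).
\]
The field $X+\mathcal N$ satisfies our assumptions with $g(x)=1$, and its recentered mass is $e^{-\gamma^2/2}M^X_\gamma(\mu)$. Hence \eqref{eq:M} gives $e^{-1}\Gamma(1-\gamma^2/2)^{-p}=2\pi e^{-1}\mathsf a_{1,\gamma}$, which is \eqref{eq:a1}.
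\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D} assuming Proposition~\ref{prop:local}]
By the trace theorem, $\Delta$ is locally in $H^{s-d/2}\subset H^{d/2}$. So $Z:=X-\gamma\Delta$ is admissible. With $u:=fe^{\gamma^2\Delta/2}$, equation \eqref{eq:transfer} becomes
\[
M^X_z(f)=M^Y_z\big(ue^{-(z-\gamma)^2\Delta/2}\big)[Z]=\big(1+O((z-\gamma)^2)\big)M^Y_z(u)[Z].
\]
Therefore $D^X_\gamma(f)$ exists and equals $D(u)[Z]$. With $\lambda=e^{\alpha R}$, Proposition~\ref{prop:local} gives
\[
\ln\E e^{-\lambda D^X_\gamma(f)}\sim v\lambda^q\quad(\lambda\to\infty),\qquad v:=\kappa\int u^q>0.
\]
Let $y=qv\lambda^{q-1}$. Markov's inequality bounds $\ln\P(D^X_\gamma(f)\le-y)$ by $-(1+o(1))p^{-1}(qv)^{1-p}y^p$. Under the law tilted by $e^{-\lambda D^X_\gamma(f)}$, the ratio $-D^X_\gamma(f)/y$ tends to $1$ in probability, by Markov's inequality and the same asymptotics at $(1\pm\eta)\lambda$ for small $\eta$. Hence, for every $\delta>0$,
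\[
\ln\P\big(D^X_\gamma(f)\le-(1-\delta)y\big)\ge(v+o(1))\lambda^q-(1+\delta)\lambda y.
\]
This matches the upper bound as $\delta\to0$. We obtain \eqref{eq:D}, with $\mathsf b_{d,\gamma}=p^{-1}(q\kappa)^{1-p}e^{dg_*}$.
\end{proof}

\section{Exponential Moments}\label{sec:exp}

\subsection{An upper bound}

\begin{lemma}\label{lem:apriori}
For every $m>0$ there are $T_m\ge0$ and a bounded function $\omega_m\ge0$ tending to $0$ at $\pm\infty$, both independent of $\T$, with the following property. For all $R\ge0$, all weights $u\le m$ and all continuous $\phi$,
\begin{equation}\label{eq:cond}
\ln\E\big[e^{H_R(u;\phi)}\,\big|\,\F_T\big]\le e^{dR}\int u\,\omega_m(\xi_T),\qquad T:=R+T_m.
\end{equation}
In particular,
\begin{equation}\label{eq:apriori}
\Psi_R(u;\phi)\le C_m\,e^{dR}\int u.
\end{equation}
\end{lemma}

The next lemma replaces the induction over generations in \cite{Ros92,MM25}.

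\begin{lemma}\label{lem:super}
Let $\Theta_s(x)$ be jointly progressively measurable and bounded on bounded time intervals. Let $Z_t(x)$ be jointly measurable, with $Z_0$ deterministic and bounded. Suppose that for each $x$, almost surely,
\begin{equation}\label{eq:super}
Z_t(x)\le Z_0(x)+\int_0^t\Theta_s(x)\dif Y_s(x)-\frac b2\int_0^te^{-ds}\Theta_s(x)^2\dif s.
\end{equation}
Then $\E\exp\int_\T Z_t\le\exp\int_\T Z_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori} assuming Lemma~\ref{lem:super}]
By \eqref{eq:branch}, it suffices to bound $\Psi_{-T_m}(u;\phi)$. By \eqref{eq:hom}, it is then enough to find $a_0>0$ such that, for $u\le a_0$,
\begin{equation}\label{eq:unit}
\Psi_0(u;\phi)\le\int u\,(C-\gamma|\phi|)\ \text{ in case (A)},\qquad\Psi_0(u;\phi)\le C\int u\,e^{-\gamma|\phi|/2}\ \text{ in case (D)}.
\end{equation}
Below we set $Z_t(x)=\Theta_t(x)=0$ where $u(x)=0$.

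\smallskip
\emph{Case (A).} Let $\zeta_t:=\ln u+\gamma\phi+\gamma Y_t-(\frac{\gamma^2}2+d)t$ and $Z_t:=-b^{-1}e^{dt}F(\zeta_t)$, where $F$ is $C^1$ and piecewise smooth, with $F'$ bounded. By It\^o's formula, \eqref{eq:super} holds if
\begin{equation}\label{eq:ode}
\mathcal AF+(F')^2\le0\quad\text{a.e.},\qquad\text{where }\mathcal AF:=-F''+(1+p)F'-pF.
\end{equation}
We take $F=\eps F_0$. For $\zeta\le0$, let
\[
F_0(\zeta):=e^\zeta-c_1e^{r\zeta}\ \text{ if }p>1,\qquad F_0(\zeta):=e^\zeta\big(e^{\zeta/2}-\zeta-\tfrac14\big)\ \text{ if }p=1.
\]
For $\zeta\ge0$, let $F_0(\zeta):=F_0(0)+F_0'(0)\zeta$. If $c_1$ is slightly smaller than $1/r$, then in both cases $0<(1+p)F_0'(0)<pF_0(0)$. So $\mathcal AF_0$ is bounded above by a negative constant on $(0,\infty)$. On $(-\infty,0)$, $\mathcal AF_0$ equals $-c_1(r-1)(p-r)e^{r\zeta}$ if $p>1$ and $-\frac14e^{3\zeta/2}$ if $p=1$. Thus $(F_0')^2\le-C\mathcal AF_0$ almost everywhere, and \eqref{eq:ode} holds for small $\eps$.

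If $p>1$, then $F_0(\zeta)\le e^\zeta$. If $p=1$, then $F_0(\zeta)\le(1-\zeta)e^\zeta$ for $\zeta\le0$, and $\sup_\T\zeta_t\le0$ for large $t$. By the facts recalled in Section~\ref{sec:red}, in both cases $\liminf_t\int Z_t\ge-M(ue^{\gamma\phi})$ if $\eps$ is small. Also $F_0(\zeta)\ge c\ln(1+e^\zeta)$. Lemma~\ref{lem:super} and Fatou's lemma give, for some $a_0>0$,
\[
\ln\E e^{-2M(ue^{\gamma\phi})}\le\ln\E e^{-M(ue^{\gamma\phi})}\le-4a_0\int\ln(1+ue^{\gamma\phi}).
\]
For $u\le a_0$, concavity gives $a_0\ln(1+ue^{\gamma\phi})\ge u\ln(1+a_0e^{\gamma\phi})\ge u(\gamma\phi+\ln a_0)_+$. Since $\Var Y(u)\le C\int u^2$, the Cauchy--Schwarz inequality yields
\[
\Psi_0(u;\phi)\le\int u\,\big(C+\gamma\phi-2(\gamma\phi+\ln a_0)_+\big),
\]
which implies \eqref{eq:unit}.

\smallskip
\emph{Case (D).} Let $a_t:=bue^{-\alpha t}$ and $\mathcal L:=d-\alpha a\partial_a-\gamma\partial_\xi+\frac12\partial_\xi^2$. For a smooth function $w$, the process $b^{-1}e^{dt}w(a_t,\xi_t)$ has drift $b^{-1}e^{dt}\mathcal Lw$ and diffusion coefficient $b^{-1}e^{dt}\partial_\xi w$. The condition for \eqref{eq:super} is therefore
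\begin{equation}\label{eq:pde}
\mathcal Lw+\tfrac12(\partial_\xi w)^2\le0.
\end{equation}
Since $r<p\wedge2$, we can choose $\nu\in(r\gamma,2\gamma)$ close to $r\gamma$ so that $c_2:=\alpha(r-1)-\frac12(\nu-\gamma)^2>0$. For $0<a\le1$, put
\[
h:=a^re^{\nu\xi},\qquad k:=a(1+|\xi|)e^{\gamma\xi},\qquad w:=-a\xi e^{\gamma\xi}+C_1h.
\]
Then $\mathcal Lw=-c_2C_1h$ and $|\partial_\xi w|\le C(k+C_1h)$. Here and in the next two items, $C$ does not depend on $C_1$.
\begin{itemize}
\item If $\xi\ge2$ and $w\le0$, then $C_1h\le k$. Also $k^r\le Ch$, because $\nu>r\gamma$. So $k^{r-1}\le C/C_1\le1$ for large $C_1$, and $(\partial_\xi w)^2\le Ck^2\le Ck^r\le Ch$.
\item If $\xi\le2$, then $k^2\le Ch$, because $\nu<2\gamma$. Also $C_1^2h\le1$ if $a$ is small in terms of $C_1$. Again $(\partial_\xi w)^2\le Ch$.
\end{itemize}
Fix $C_1$ large and then $a_0$ small. For $a\le ba_0$, inequality \eqref{eq:pde} holds and $\partial_\xi w$ is bounded on $\Omega:=\{\xi\le2\}\cup\{w\le0\}$. Since $r>1$, we may also assume that $w<0$ for $1\le\xi\le2$.

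Let $v:=w\one_\Omega$ and $Z_t:=b^{-1}e^{dt}v(a_t,\xi_t)$. We can write $v=w-\chi(\xi)w_+$, where the smooth function $\chi$ increases from $0$ to $1$ on $[1,2]$ and is constant on either side. In the It\^o--Tanaka formula for $Z_t$, the terms containing derivatives of $\chi$ vanish, and the local time term is non-increasing. So \eqref{eq:super} holds with $\Theta_t=b^{-1}e^{dt}(\one_\Omega\partial_\xi w)(a_t,\xi_t)$. Finally,
\[
-a\xi e^{\gamma\xi}\le v(a,\xi)\le Cae^{-\gamma|\xi|/2}.
\]
The left inequality and \eqref{eq:Dconv} give $\liminf_t\int Z_t\ge H_0(u;\phi)$. The right one, with Lemma~\ref{lem:super} and Fatou's lemma, gives \eqref{eq:unit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
By the stochastic Fubini theorem, the integral over $x$ of the martingale term in \eqref{eq:super} is $N_t:=\int_0^t\int_\T(\varrho_s*\Theta_s)\dif W$. Young's inequality gives $\langle N\rangle_t\le b\int_0^te^{-ds}\|\Theta_s\|_2^2\dif s$. Thus $\int Z_t\le\int Z_0+N_t-\frac12\langle N\rangle_t$, and $\E\exp(N_t-\frac12\langle N\rangle_t)\le1$.
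\end{proof}

\begin{remark}
Lemma~\ref{lem:super} also gives the continuum version of the exponential moments in \cite{MM25}. Take $u=1$ and a constant $\phi<0$, and kill each point $x$ when $\zeta_t(x)$ reaches $0$. Let $Z_t=b^{-1}e^{dt}F(\zeta_t)$ before the killing and $Z_t=0$ afterwards. Choose $F=\theta(e^\zeta+e^{r\zeta})$ if $p>1$, and $F=\theta e^\zeta(1-\zeta-e^{\zeta/2})$ if $p=1$. For small $\theta$ we have $F\ge0$ and $(F')^2\le\mathcal AF$ on $(-\infty,0]$, so \eqref{eq:super} holds. Hence the integral over the surviving points of $e^{dt}e^{\zeta_t}$ if $p>1$, or of $e^{dt}|\zeta_t|e^{\zeta_t}$ if $p=1$, has an exponential moment that is bounded in $t$.
\end{remark}

\subsection{A lower bound}

Write $\Ent(\Q)$ for the relative entropy of $\Q$ with respect to $\P$. We will often use the entropy inequality
\begin{equation}\label{eq:ent}
\E_\Q F\le\Ent(\Q)+\ln\E e^F,
\end{equation}
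which is an equality when $\dif\Q\propto e^F\dif\P$. It is also the source of the lower bound in \cite{BOW24}.

\begin{lemma}\label{lem:crude}
For every cube $A\subset\T$, the quantity $\liminf_{R\to\infty}e^{-dR}\Psi_R(\one_A)$ is larger than $-\infty$ in case (A) and positive in case (D).
\end{lemma}

\begin{proof}
For $t\ge1$, the field $Y_t$ has the law of $\sum_k\sqrt{w_k}\,(\mathcal N_k\cos(k\cdot x)+\mathcal N'_k\sin(k\cdot x))$. The sum runs over the dual lattice, and the variables $\mathcal N_k,\mathcal N_k'$ are independent standard Gaussians. We have $w_0\ge c$ and
\[
\sum_k(1+|k|^2)w_k=t+\E|\nabla Y_t(0)|^2\le Ce^{2t}.
\]
Define $\Q$ by reducing the variances of $\mathcal N_k,\mathcal N_k'$ to $v_k:=1\wedge((1+|k|^2)e^{-2t})$ and shifting $\mathcal N_0$ by $O(t)$. The shift is chosen so that each $\xi_t(x)$ has mean $-1-\gamma\varsigma$, where $\varsigma:=\sum_kw_kv_k\le C$ is its variance. Then
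\[
\Ent(\Q)\le Ct^2-\sum_k\ln v_k\le Ce^{dt},\qquad\E_\Q e^{\gamma\xi_t(x)}=-\E_\Q\,\xi_t(x)e^{\gamma\xi_t(x)}=e^{-\gamma-\gamma^2\varsigma/2}\in[c,1].
\]

In case (D), take $t=R-S$. We have $\E[H_R(\one_A)\,|\,\F_t]=-e^{\alpha S+dt}\int_A\xi_te^{\gamma\xi_t}$. Jensen's inequality and \eqref{eq:ent} give $\Psi_R(\one_A)\ge(ce^{\alpha S}-C)e^{dt}$, and it suffices to fix $S$ large.

In case (A), take $t=R$ and $A':=e^tA$. Apply \eqref{eq:ent} to $Y_t$, conditionally on the field $Y'$ in \eqref{eq:branch}, and then the Cauchy--Schwarz inequality:
\[
\Psi_R(\one_A)+Ce^{dt}\ge\ln\E e^{\gamma Y'(\one_{A'})-M'(A')}\ge2\ln\E e^{-M'(A')/2}-\ln\E e^{-\gamma Y'(\one_{A'})}.
\]
The last logarithm is at most $Ce^{dt}$. The covariance of $Y'$ is non-negative, so by Pitt's theorem \cite{Pit82} its decreasing functionals are positively correlated. Covering $A'$ by unit cubes, we get $\E e^{-M'(A')/2}\ge\exp(-Ce^{dt})$.
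\end{proof}

\section{Locality of the Free Energy}\label{sec:loc}

\subsection{Proof of Proposition~\ref{prop:local}}

We need two more standard Gaussian estimates. Let $\eps\in(0,1)$, and let $\P_1,\P_2$ be equivalent Gaussian laws such that the covariance of $\P_1$ is at most $1+\eps$ times that of $\P_2$. Then there is $C<\infty$ such that, for every $F$,
\begin{equation}\label{eq:holder}
\ln\E_1e^F\le(1-\eps)\ln\E_2e^{F/(1-\eps)}+C.
\end{equation}
To see this, choose coordinates that are independent standard Gaussians under $\P_2$, and independent with means $m_j$ and variances $1+\lambda_j$ under $\P_1$. Here $\sum(m_j^2+\lambda_j^2)<\infty$ and $-1<\lambda_j\le\eps$. With $k=1/\eps$,
\[
\E_2\Big(\frac{\dif\P_1}{\dif\P_2}\Big)^k=\prod_j\frac{(1+\lambda_j)^{(1-k)/2}}{(1-(k-1)\lambda_j)^{1/2}}\exp\Big(\frac{k(k-1)m_j^2}{2(1-(k-1)\lambda_j)}\Big).
\]
The product is finite because the terms of first order in $\lambda_j$ cancel, and H\"older's inequality gives \eqref{eq:holder}. If $\P_1$ is a translate of $\P_2$, we can take for $C$ the squared Cameron--Martin norm of the translation divided by $2\eps$.

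Second, call $F$ \emph{$c$-Lipschitz} if $|F(W+w)-F(W)|\le c\|w\|_2$ almost surely, for each $w\in L^2$. Gaussian concentration \cite{Bog98} gives $\E\exp((F-\E F)^2/(4c^2))\le3$. By \eqref{eq:ent},
\begin{equation}\label{eq:conc}
\E_\Q(F-\E F)^2\le4c^2(\Ent(\Q)+2).
\end{equation}

The proposition follows from the next two lemmas, which are proved in the remaining subsections.

\begin{lemma}\label{lem:upper}
We have $\kappa\in\R$ in case (A) and $\kappa\in(0,\infty)$ in case (D). Let $\phi=c\widetilde Y_s$, where $c,s\ge0$ and $\widetilde Y$ is an independent copy of $Y$. For every weight $u$ on $\T$,
\[
\Lambda(u):=\limsup_{R\to\infty}e^{-dR}\ln\E e^{H_R(u;\phi)}\le\int\ell(u).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
For every weight $u$ on $\T$ and every $\eps>0$, there is a smooth function $\chi$ on $\T$ such that, for all $\delta>0$,
\[
\liminf_{N\to\infty}\,\liminf_{R\to\infty}\,\frac1n\Psi_R\big(u^{[N]};-\delta\sqrt n\,\chi^{[N]}\big)\ge\int\ell(u)-\eps,\qquad n:=(Ne^R)^d.
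\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:local} assuming Lemmas~\ref{lem:upper} and~\ref{lem:lower}]
Let $I+\mathsf T$ and $\mathsf S_s$ be the covariance operators on $\mathcal H$ of $Z$ and of $Y-Y_s$. Then $0\le\mathsf S_s\le I$, and $\mathsf S_s^{1/2}\to0$ strongly as $s\to\infty$. Hence $\|\mathsf S_s^{1/2}\mathsf C\|\to0$ for every compact operator $\mathsf C$. Fix $\eps\in(0,1)$.

Taking $\mathsf C=\mathsf T$, we see that $(I-\mathsf S_s)\mathsf T(I-\mathsf S_s)\to\mathsf T$ in norm. So for large $s$,
\[
I+\mathsf T\le(1+\eps)\big(I+\|\mathsf T\|(I-\mathsf S_s)\big).
\]
The operator in the last parentheses is the covariance of the admissible field $Y+\|\mathsf T\|^{1/2}\widetilde Y_s$. By \eqref{eq:holder} and Lemma~\ref{lem:upper}, the upper limit in the proposition is at most $(1-\eps)\int\ell(u/(1-\eps))$. Let $\eps\to0$.

Taking $\mathsf C=(I+\mathsf T)^{-1}-I$, we get $\|\mathsf S_s^{1/2}(I+\mathsf T)^{-1}\mathsf S_s^{1/2}\|\le1+\eps$ for large $s$. Equivalently, $\mathsf S_s\le(1+\eps)(I+\mathsf T)$. The field $Y-Y_s+\beta s$ is admissible, because $Y_s$ has a smooth covariance and $Y-Y_s$ has the multiplier $e^{-ds}\sigma(e^{-s}k)$. Let $N=e^s$. From \eqref{eq:def},
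\[
M^Y_z(f)[Y-Y_s+\beta s]=e^{(z\beta-z^2/2-d)s}M^{Y'}_z(f^{[N]}).
\]
Consequently, in both cases, $H_R(u;\phi)[Y-Y_s+\beta s]=H'_{R-s}(u^{[N]};\phi^{[N]})$.

Take $\chi$ from Lemma~\ref{lem:lower}, fix $\delta>0$ and then $s$ large, and let $\phi=-\delta e^{dR/2}\chi$. Apply \eqref{eq:holder} twice, first to pass from $Y-Y_s+\beta s$ to $Z$, and then to remove the translation $\phi$. This gives
\[
\int\ell(u)-2\eps\le(1-\eps)^2\liminf_{R\to\infty}e^{-dR}\ln\E e^{H_R(u/(1-\eps)^2)[Z]}+\frac{C\delta^2\|\chi\|_*^2}{\eps},
\]
where $C$ depends only on the law of $Z$. Let $\delta\to0$, replace $u$ by $(1-\eps)^2u$, and let $\eps\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

A \emph{step function} is a finite sum $u=\sum_ia_i\one_{A_i}$, with $a_i>0$ and disjoint closed cubes $A_i$. We claim that for a step function and $\eps\in(0,\frac12)$,
\begin{equation}\label{eq:claim}
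\Lambda(u)\le C\eps+\liminf_{L\to\infty}\,\liminf_{S\to\infty}\,\Sigma_{L,S},\qquad\Sigma_{L,S}:=\sum_i|A_i|\,\ell_{L,S}\Big(\frac{a_i}{1-\eps}\Big)_+,
\end{equation}
with $C$ independent of $\eps$.

Assume this for now. By \eqref{eq:apriori}, $\kappa<\infty$. For a single cube and $\phi=0$, the claim gives $\Lambda(a\one_A)\le|A|\ell(a)_+$. In case (D), Lemma~\ref{lem:crude} then shows that $\kappa>0$. In case (A), increasing $B$ by one adds $\int u$ to $\Lambda(u)$ and adds $a$ to $\ell_{L,S}(a)$. By Lemma~\ref{lem:crude}, $\Lambda(\one_A)>0$ for large $B$, so $\kappa>-\infty$. By taking $B$ large, we may moreover assume that $\ell$ is positive on any given half-line $[a,\infty)$ with $a>0$.

The bound for a single cube therefore says that $\limsup_S\ell_{L,S}(a)\le\ell(a)$ for all $L$ and $a$. Inserting this in \eqref{eq:claim} and letting $\eps\to0$ proves the lemma for step functions. For a general weight $u$ and a step function $u'\le u$, H\"older's inequality and \eqref{eq:apriori} give
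\[
\Lambda(u)\le(1-\eps)\Lambda\Big(\frac{u'}{1-\eps}\Big)+C_\eps\int(u-u').
\]
Let $u'\to u$ in $L^1$ and then $\eps\to0$. It remains to prove \eqref{eq:claim}.

\smallskip
\emph{Step 1: cells.} Include $\phi$ in $\F_0$. Put $n:=e^{dR}$, $A:=\bigcup_iA_i$ and $\mathcal Z:=\E e^{H_R(u;\phi)}$. We only need to consider those $R$ for which $\mathcal Z\ge1$. Let $\dif\Q:=\mathcal Z^{-1}e^{H_R(u;\phi)}\dif\P$. By Jensen's inequality and \eqref{eq:apriori},
\begin{equation}\label{eq:entQ}
\Ent(\Q)\le\ln\E(\dif\Q/\dif\P)^2\le Cn.
\end{equation}
Fix $L,S\ge1$ and $\delta,\eta>0$, and let $t:=R-S$ be large. Fill each $A_i$ with a grid of cubes of side $Le^{-t}$, separated by gaps of width $e^{-t}$. We call these cubes \emph{cells}. They cover $A$ up to a set of measure $C/L$. For a cell $\mathfrak c$, let $\psi_{\mathfrak c}$ be the restriction of $\xi_t$ to $\mathfrak c$, rescaled to a function on $[0,L]^d$. The cell is \emph{good} if
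\[
\|\psi_{\mathfrak c}\|^2_{H^d([0,L]^d)}\le\delta e^{dS}.
\]
The union $G$ of the good cells is $\F_t$-measurable, and
\begin{equation}\label{eq:split}
\ln\mathcal Z=\big(\E_\Q H_R(u\one_G;\phi)-\Ent(\Q)\big)+\E_\Q H_R(u\one_{G^c};\phi).
\end{equation}
Both expectations are finite, since the two variables have integrable positive parts and an integrable sum.

\smallskip
\emph{Step 2: good cells.} Given $\F_t$, the contributions of different cells are independent. By \eqref{eq:branch}, a cell $\mathfrak c\subset A_i$ contributes $\Psi_S(a_i\one_{[0,L]^d};\psi_{\mathfrak c})$ to the logarithm of the conditional exponential moment. If $\mathfrak c$ is good, then $\psi_{\mathfrak c}$ has an extension in $H^d$ with squared Cameron--Martin norm at most $C_L\delta e^{dS}$. We remove it by \eqref{eq:holder}. As $A_i$ contains at most $|A_i|e^{dt}L^{-d}$ cells, \eqref{eq:ent} yields
\begin{equation}\label{eq:good}
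\E_\Q H_R(u\one_G;\phi)-\Ent(\Q)\le\ln\E e^{H_R(u\one_G;\phi)}\le n\big(\Sigma_{L,S}+C_L\delta/\eps\big).
\end{equation}

\smallskip
\emph{Step 3: the rest.} Take $T$ and $\omega=\omega_m$ from Lemma~\ref{lem:apriori}, with $m=\|u\|_\infty/\eps$. By \eqref{eq:cond}, the variable
\[
\eps^{-1}\Big(H_R(u\one_{G^c};\phi)-n\int_{G^c}u\,\omega(\xi_T)\Big)
\]
has exponential moment at most $1$. So \eqref{eq:ent} and \eqref{eq:entQ} give
\begin{equation}\label{eq:rest}
\E_\Q H_R(u\one_{G^c};\phi)\le C\eps n+Cn\,\E_\Q\int_{A\setminus G}\omega(\xi_T).
\end{equation}
Call a cell \emph{active} if $\omega(\xi_T)>\eta$ on at least a fraction $\eta$ of it. The gaps and the inactive cells contribute at most $C_\eps(1/L+\eta)$ to the last integral.

To count the active cells that are not good, we use the inequality
\begin{equation}\label{eq:poincare}
\|\psi\|^2_{H^d([0,L]^d)}\le C_{L,\eta}\big(\|\nabla^d\psi\|^2_{L^2([0,L]^d)}+\|\psi\|^2_{L^2(E)}\big),\qquad E\subset[0,L]^d,\ |E|\ge\eta L^d.
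\end{equation}
Poincar\'e's inequality reduces it to polynomials of degree less than $d$. For these, $\inf_E\|\psi\|_{L^2(E)}$ is a continuous function of $\psi$. It is positive on the unit sphere, because the zero set of a non-zero polynomial is null. So \eqref{eq:poincare} follows by compactness.

On the set $\{\omega(\xi_T)>\eta\}$ we have $|\xi_T|\le C_{\eps,\eta}$, and hence $|\xi_t|\le C_{\eps,\eta}+\beta S+|Y_T-Y_t|$. Put
\[
\mathcal E_t(\mathfrak c):=\int_{\mathfrak c}\big(e^{-dt}|\nabla^d\xi_t|^2+e^{dt}|Y_T-Y_t|^2\big)\dif x,
\]
and let $\mathcal E_t$ be the same integral over $\T$. By \eqref{eq:poincare}, an active cell that is not good satisfies $\delta e^{dS}\le C'(S^2+\mathcal E_t(\mathfrak c))$. Here and below, $C'$ may depend on $L,\eps,\eta$. If $S$ is so large that $C'S^2\le\delta e^{dS}/2$, these cells have total volume at most $C'\mathcal E_t/(\delta n)$. Combining this with \eqref{eq:split}, \eqref{eq:good} and \eqref{eq:rest}, we obtain
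\begin{equation}\label{eq:onescale}
\frac{\ln\mathcal Z}n\le\Sigma_{L,S}+C\eps+\frac{C_L\delta}\eps+C_\eps\Big(\frac1L+\eta\Big)+\frac{C'}{\delta n}\E_\Q\mathcal E_{R-S}.
\end{equation}

\smallskip
\emph{Step 4: choice of the scale.} The law $\Q$ and the time $T$ do not depend on $S$. Given an integer $J$, choose large numbers $S_1,\dots,S_J$, at mutual distance at least $1$, such that $\Sigma_{L,S_j}\le\liminf_S\Sigma_{L,S}+\eta$. Put $t_j:=R-S_j$. We show that
\begin{equation}\label{eq:budget}
\sum_{j\le J}\E_\Q\mathcal E_{t_j}\le C_\eps n,
\end{equation}
with $C_\eps$ independent of $J$. The variable $F:=(\sum_j\mathcal E_{t_j})^{1/2}$ is a seminorm of the pair of white noises defining $Y$ and $\widetilde Y$. Since $\E\mathcal E_t\le Ce^{dt}(1+T-t)$, we have $\E F^2\le Ce^{dT}=C_\eps n$. Now replace the noises by functions $w,\tilde w\in L^2$. We have $\|\varrho_s\|_1\le Ce^{-ds/2}$ and $\|\nabla^d\varrho_s\|_1\le Ce^{ds/2}$. The inequalities of Young and Cauchy--Schwarz give
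\[
\mathcal E_t(w,\tilde w)\le C\int_0^\infty e^{-d|s-t|/2}\|w(s,\cdot)\|_2^2\dif s+Ce^{-dt}\|\tilde w\|_2^2.
\]
Summing over the separated times $t_j$ shows that $F$ is $C$-Lipschitz. Now \eqref{eq:budget} follows from \eqref{eq:conc} and \eqref{eq:entQ}.

For each large $R$, some $j$ therefore satisfies $\E_\Q\mathcal E_{t_j}\le C_\eps n/J$. Use \eqref{eq:onescale} with $S=S_j$. Letting $R\to\infty$, then $J\to\infty$, then $\delta,\eta\to0$ and finally $L\to\infty$ proves \eqref{eq:claim}. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}

By the definition of $\ell$, for every cube $A\subset\T$ and every $a\ge0$,
\begin{equation}\label{eq:cube}
\liminf_{N\to\infty}\,\liminf_{R\to\infty}\,\frac1n\Psi_R(a\one_{NA})\ge|A|\,\ell(a).
\end{equation}
In both cases we combine these bounds for different cubes.

\begin{proof}[Proof in case (A)]
Here we can take $\chi=0$. Cut $\T$ into small cubes and enlarge them slightly into cubes $A_i$. Let $(\chi_i)$ be a smooth partition of unity with $\chi_i$ supported in $A_i$. Put
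\[
u_i:=\big(\sup\nolimits_{A_i}u\big)\one_{A_i},\qquad v_i:=u_i-\chi_iu\ge0.
\]
By Riemann integrability, we can make $\sum_i\int v_i$ and $|\sum_i\int\ell(u_i)-\int\ell(u)|$ as small as we wish, with $\sum_i|A_i|\le2|\T|$. Let $\Q_i$ be the law of the reference field on $N\T$ tilted by $\exp H_R(u_i^{[N]})$. By \eqref{eq:apriori} and \eqref{eq:cube}, for large $N$ and then large $R$,
\begin{equation}\label{eq:entsum}
\sum_i\Ent(\Q_i)\le\sum_i\big(\Psi_R(2u_i^{[N]})-2\Psi_R(u_i^{[N]})\big)\le C_0n,
\end{equation}
where $C_0$ does not depend on the cubes.

We use F\"ollmer's representation of the entropy \cite{Fol85,Leh13}; see \cite{Las12} for the infinite-dimensional setting. Let $(\mathsf B_s)_{s\le1}$ be a distribution-valued Brownian motion, in some filtration, with $\mathsf B_1$ distributed as $Y$. If $\theta$ is a progressively measurable drift, the law of $\mathsf B_1+\int_0^1\theta$ has entropy at most $\frac12\E\int_0^1\|\theta\|_*^2$. Conversely, every law of finite entropy has such a representation with equality, on a suitable filtered space.

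Let $\theta_i$ be such a drift for $\Q_i$. Realize the $\theta_i$ as conditionally independent given a common $\mathsf B$. The conditional law of $\theta_i|_{[0,s]}$ depends only on $\mathsf B|_{[0,s]}$, so $\mathsf B$ is still a Brownian motion in the joint filtration. Set
\[
I_i:=\int_0^1\theta_i,\qquad Z_i:=\mathsf B_1+I_i,\qquad\bar Z:=\sum_i\chi_i^{[N]}Z_i=\mathsf B_1+\int_0^1\sum_i\chi_i^{[N]}\theta_i.
\]

We first bound the entropy of $\bar Z$. Let $\mathsf L$ be the Fourier multiplier $\sigma^{-1/2}$, so that $\|\theta\|_*=\|\mathsf L\theta\|_2$. By \eqref{eq:symbol},
\[
\big|\sqrt{\sigma(k)/\sigma(k+k'/N)}-1\big|\le CN^{-1}(1+|k'|)^{1+d/2}\quad\text{for all }k,k'.
\]
Expanding $\chi_i$ in Fourier series, we find that $\mathsf L\chi_i^{[N]}\mathsf L^{-1}-\chi_i^{[N]}$ has norm $O(1/N)$ on $L^2$. Since $|\sum_i\chi_if_i|^2\le\sum_i|f_i|^2$ pointwise, we obtain $\|\sum_i\chi_i^{[N]}\theta_i\|_*^2\le(1+O(1/N))\sum_i\|\theta_i\|_*^2$. So the law of $\bar Z$ has entropy at most $(1+O(1/N))\sum_i\Ent(\Q_i)$.

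Next we bound its chaos. The laws of $\bar Z$ and of the $Z_i$ are absolutely continuous, so their mollified chaos measures converge in probability. Mollifying at scale $\delta'$, we have
\[
\big\|(\chi_i^{[N]}I_i)^{\delta'}-\chi_i^{[N]}I_i^{\delta'}\big\|_\infty\le C\sqrt{\delta'}\,\|I_i\|_{L^{2d}}\longrightarrow0,
\]
because $H^{d/2}\subset L^{2d}$. Thus $\bar Z^{\delta'}=\sum_i\chi_i^{[N]}Z_i^{\delta'}+o(1)$ uniformly. Convexity of the exponential gives $M(u^{[N]})[\bar Z]\le\sum_iM((\chi_iu)^{[N]})[Z_i]$. The other terms of $H_R$ are affine in the field, so
\[
H_R(u^{[N]})[\bar Z]\ge\sum_i\Big(H_R(u_i^{[N]})[Z_i]-H_R(v_i^{[N]})[Z_i]\Big).
\]

For $\eta>0$, \eqref{eq:ent} and \eqref{eq:apriori} give $\E_{\Q_i}H_R(v_i^{[N]})\le\eta\Ent(\Q_i)+C_\eta n\int v_i$. Applying \eqref{eq:ent} to the law of $\bar Z$ and using \eqref{eq:entsum}, we conclude that
\[
\Psi_R(u^{[N]})\ge\sum_i\Psi_R(u_i^{[N]})-\big(\eta+O(1/N)\big)C_0n-C_\eta n\sum_i\int v_i.
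\]
Choose $\eta$ first and then the cubes. The lemma follows from \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof in case (D)]
Cut $\T$ into small cubes and shrink them slightly into disjoint closed cubes $A_i$. Let $A(\tau)$ be their union after every face is moved inwards by $\tau$. For a small $\eta>0$, put
\[
\bar u:=\sum_i\big(\sup\nolimits_{A_i}u\big)\one_{A_i},\qquad\bar v:=\bar u-u\one_{A(2\eta)}\ge0.
\]
We can make $\int\bar v$ and $|\int\ell(\bar u)-\int\ell(u)|$ as small as we wish. Let $\chi:\T\to[0,1]$ be smooth, equal to $0$ on $A(2\eta)$ and to $1$ outside $A(\eta)$. Write
\[
\phi:=-\delta\sqrt n\,\chi^{[N]},\qquad O_\tau:=NA(\tau)\quad(0\le\tau\le\eta).
\]
Let $\dif\Q\propto\exp(H_R(\bar u^{[N]}))\dif\P$. Since $H_R(\bar u^{[N]})$ is centered, $\Psi_R(\bar u^{[N]})\ge0$. As in \eqref{eq:entQ},
\begin{equation}\label{eq:L2}
\Ent(\Q)\le\ln\E(\dif\Q/\dif\P)^2\le C_0n,
\end{equation}
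where $C_0$ does not depend on the cubes.

\smallskip
\emph{Step 1: inside $O_\tau$.} Since $\phi\le0$ and $M$ is positive,
\begin{equation}\label{eq:inside}
H_R(u^{[N]}\one_{O_\tau};\phi)\ge H_R(\bar u^{[N]})-H_R(v_\tau),\qquad v_\tau:=\bar u^{[N]}-u^{[N]}e^{\gamma\phi}\one_{O_\tau}.
\end{equation}
Here $0\le v_\tau\le\bar v^{[N]}$. Let $m:=(C_0+2)/\eps$. If $\int\bar v$ is small enough, \eqref{eq:apriori} gives $\Psi_R(mv_\tau)\le n$, and so $\P(H_R(v_\tau)>\eps n)\le e^{-(C_0+1)n}$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:event1}
\Q\big(H_R(v_\tau)>\eps n\big)\le e^{-n/2}\quad\text{for every }\tau\in[0,\eta].
\end{equation}
The cubes and $\eta$ are now fixed, and constants may depend on them.

\smallskip
\emph{Step 2: outside $O_\tau$.} Let $\mathcal G_\tau$ be generated by the noise in $\mathcal R_\tau:=\{(s,y):\dist(y,O_\tau)\le e^{-s}/2\}$. The left side of \eqref{eq:inside} is $\mathcal G_\tau$-measurable. For $x\notin O_\tau$, the Gaussian variable
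\[
Y^{(\tau)}(x):=\int_{\mathcal R_\tau}\varrho_s(x-y)\,W(\dif s,\dif y)
\]
has variance $\varsigma_\tau(x)\le\ln_+(1/\dist(x,O_\tau))$. We have
\[
\E\big[H_R(u^{[N]}\one_{O_\tau^c};\phi)\,\big|\,\mathcal G_\tau\big]=-e^{\alpha R}\int_{O_\tau^c}u^{[N]}\,(Y^{(\tau)}-\gamma\varsigma_\tau+\phi)\,e^{\gamma(Y^{(\tau)}+\phi)-\gamma^2\varsigma_\tau/2}.
\]
Indeed, on sets at positive distance from $O_\tau$ this follows by conditioning the approximations in \eqref{eq:Dconv}, and the moment bound in \eqref{eq:Dconv} extends it to $O_\tau^c$. Since $\phi=-\delta\sqrt n$ on $O_\tau^c$, the right side is at least $-e^{\alpha R-\gamma\delta\sqrt n}\,\Xi_\tau$, where
\[
\Xi_\tau:=\int_{O_\tau^c}u^{[N]}\,\big(1+|Y^{(\tau)}-\gamma\varsigma_\tau|\big)\,e^{\gamma Y^{(\tau)}-\gamma^2\varsigma_\tau/2},\qquad\E\,\Xi_\tau\le\int_{O_\tau^c}u^{[N]}(1+\sqrt{\varsigma_\tau})\le C_N.
\]
Jensen's inequality given $\mathcal G_\tau$, followed by \eqref{eq:inside}, yields
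\begin{equation}\label{eq:jensen}
\Psi_R(u^{[N]};\phi)\ge\Psi_R(\bar u^{[N]})+\ln\E_\Q\exp\big(-H_R(v_\tau)-e^{\alpha R-\gamma\delta\sqrt n}\,\Xi_\tau\big).
\end{equation}

\smallskip
\emph{Step 3: choice of $\tau$.} We claim that
\[
F:=\frac1\eta\int_0^\eta\ln(1+\Xi_\tau)\dif\tau
\]
is $CN^{-1/2}$-Lipschitz. If $x\notin O_\tau$, $(s,y)\in\mathcal R_\tau$ and $\varrho_s(x-y)\ne0$, then $y$ belongs to $E_{s,\tau}:=\{y:\dist(y,\partial O_\tau)\le e^{-s}\}$. Since $\|\varrho_s\|_2=1$, translating the noise by $w$ changes $Y^{(\tau)}$, uniformly on $O_\tau^c$, by at most
\[
\iota_\tau:=\int_0^\infty\|w(s,\cdot)\|_{L^2(E_{s,\tau})}\dif s.
\]
It therefore changes $\ln(1+\Xi_\tau)$ by at most $(1+\gamma)\iota_\tau$. For each $y$, the set of $\tau$ such that $y\in E_{s,\tau}$ has measure at most $Ce^{-s}/N$. Two applications of the Cauchy--Schwarz inequality give
\[
\frac1\eta\int_0^\eta\iota_\tau\dif\tau\le CN^{-1/2}\int_0^\infty e^{-s/2}\|w(s,\cdot)\|_2\dif s\le CN^{-1/2}\|w\|_2,
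\]
which proves the claim.

By \eqref{eq:conc} and \eqref{eq:L2}, $\E_\Q F\le C_N+C\sqrt{n/N}$. So there is a deterministic $\tau$ for which
\[
\Q\Big(\ln(1+\Xi_\tau)\le2C_N+2C\sqrt{n/N}\Big)\ge\frac12.
\]
Take $N$ so large that $2C/\sqrt N<\gamma\delta$. For large $R$, we have $e^{\alpha R-\gamma\delta\sqrt n}\,\Xi_\tau\le1$ on this event. Together with \eqref{eq:event1} and \eqref{eq:jensen}, this gives
\[
\Psi_R(u^{[N]};\phi)\ge\Psi_R(\bar u^{[N]})-\eps n-1-\ln4.
\]
For large $N$, the cubes $NA_i$ are at mutual distance more than $1$, so $\Psi_R(\bar u^{[N]})$ is the sum of their contributions. Now \eqref{eq:cube} proves the lemma with $2\eps$ in place of $\eps$.
\end{proof}

\begin{thebibliography}{DRSV14}

\bibitem[BBD24]{BBD24} R. Bauerschmidt, T. Bodineau and B. Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. {\em Probab. Surv.}, 21, 2024.

\bibitem[Ber17]{Ber17} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. {\em Electron. Commun. Probab.}, 22, Paper No. 27, 2017.

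\bibitem[Big92]{Big92} J. D. Biggins. Uniform convergence of martingales in the branching random walk. {\em Ann. Probab.}, 20:137--151, 1992.

\bibitem[BK87]{BK87} D. C. Brydges and T. Kennedy. Mayer expansions and the Hamilton--Jacobi equation. {\em J. Stat. Phys.}, 48:19--49, 1987.

\bibitem[Bog98]{Bog98} V. I. Bogachev. {\em Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[BOW24]{BOW24} N. Barashkov, J. Oikarinen and M. D. Wong. Small deviations of Gaussian multiplicative chaos and the free energy of the two-dimensional massless Sinh--Gordon model, 2024. arXiv:2408.16574.

\bibitem[BV23]{BV23} B. Bonnefont and V. Vargas. The left tail of the subcritical derivative martingale in a branching random walk, 2023. arXiv:2312.13811.

\bibitem[CHM25]{CHM25} X. Chen, Y. Huang and H. Ma. Left tail of the derivative martingale in a Gaussian BRW in the entire subcritical regime, 2025. arXiv:2508.11983.

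\bibitem[DM93]{DM93} G. Dal Maso. {\em An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.

\bibitem[DRSV14]{DRSV14} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. {\em Ann. Probab.}, 42:1769--1808, 2014.

\bibitem[FB08]{FB08} Y. V. Fyodorov and J.-P. Bouchaud. Freezing and extreme-value statistics in a random energy model with logarithmically correlated potential. {\em J. Phys. A}, 41:372001, 2008.

\bibitem[F\"ol85]{Fol85} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In {\em Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69. Springer, 1985.

\bibitem[Jeg26]{Jeg26} A. Jego. Derivatives of Gaussian multiplicative chaos, 2026. arXiv:2601.19614.

\bibitem[JSW19]{JSW19} J. Junnila, E. Saksman and C. Webb. Decompositions of log-correlated fields with applications. {\em Ann. Appl. Probab.}, 29:3786--3820, 2019.

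\bibitem[Lac24]{Lac24} H. Lacoin. Critical Gaussian multiplicative chaos revisited. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024. arXiv:2209.06683.

\bibitem[Las12]{Las12} R. Lassalle. Invertibility of adapted perturbations of the identity on abstract Wiener space. {\em J. Funct. Anal.}, 262, 2012.

\bibitem[Leh13]{Leh13} J. Lehec. Representation formula for the entropy and functional inequalities. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899, 2013.

\bibitem[LRV22]{LRV22} H. Lacoin, R. Rhodes and V. Vargas. Path integral for quantum Mabuchi K-energy. {\em Duke Math. J.}, 171:483--545, 2022.

\bibitem[LS17]{LS17} T. Lebl\'e and S. Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. {\em Invent. Math.}, 210:645--757, 2017.

\bibitem[MM25]{MM25} H. Ma and P. Maillard. Exponential moments of truncated branching random walk martingales. arXiv preprint, April 2025.

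\bibitem[Pit82]{Pit82} L. D. Pitt. Positively correlated normal variables are associated. {\em Ann. Probab.}, 10:496--499, 1982.

\bibitem[Rem20]{Rem20} G. Remy. The Fyodorov--Bouchaud formula and Liouville conformal field theory. {\em Duke Math. J.}, 169:177--211, 2020.

\bibitem[R\"os92]{Ros92} U. R\"osler. A fixed point theorem for distributions. {\em Stochastic Process. Appl.}, 42:195--214, 1992.

\bibitem[RV19]{RV19} R. Rhodes and V. Vargas. The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. {\em Ann. Probab.}, 47:3082--3107, 2019.

\bibitem[RZ20]{RZ20} G. Remy and T. Zhu. The distribution of Gaussian multiplicative chaos on the unit interval. {\em Ann. Probab.}, 48:872--915, 2020.

\bibitem[Sha16]{Sha16} A. Shamov. On Gaussian multiplicative chaos. {\em J. Funct. Anal.}, 270:3224--3261, 2016.

\bibitem[TW24]{TW24} A. Talarczyk and M. Wi\'sniewolski. On small deviations of Gaussian multiplicative chaos with a strictly logarithmic covariance on Euclidean ball. Preprint, 2024.

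\bibitem[Won20]{Won20} M. D. Wong. Universal tail profile of Gaussian multiplicative chaos. {\em Probab. Theory Related Fields}, 177:711--746, 2020.

\end{thebibliography}

\end{document}
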